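\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\dist{\operatorname{dist}}
\newcommand\opt{\mathrm{opt}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}

\begin{document}
\title{A polynomial Erd\H{o}s--P\'osa bound and an approximation algorithm\\ for long holes in $K_{t,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{hole} is an induced cycle of length at least $4$. Kim and Kwon proved that holes have the Erd\H{o}s--P\'osa property, and that for $\ell\ge 5$, holes of length at least $\ell$ do not. Huynh and Kwon recovered the property for $\ell=6$ in graphs with no induced $C_4$, leaving larger values of $\ell$ open.

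We settle this problem for every $\ell$, with any complete bipartite graph in place of $C_4$. For all $\ell$ and $t$ there is a polynomial $f$ such that every graph with no induced $K_{t,t}$ contains either $k$ vertex-disjoint holes of length at least $\ell$ or a set of at most $f(k)$ vertices meeting all such holes. The main obstacle is that a hole may be too long to delete. To overcome it, we show that the graph around a shortest long hole forms a \emph{necklace}, and that after the necklace is cut open, every remaining long hole touches it in only a constant number of vertices. We also obtain a polynomial-time algorithm that finds a deletion set whose size is polynomial in the optimum.
\end{abstract}

\section{Introduction}

A family $\cF$ of graphs has the \emph{Erd\H{o}s--P\'osa property} if there is a function $f$ such that every graph contains either $k$ vertex-disjoint copies of members of $\cF$ or a set of at most $f(k)$ vertices meeting all such copies. Erd\H{o}s and P\'osa~\cite{EP} proved that cycles have this property with $f(k)=\mathcal{O}(k\log k)$. Cycles of length at least $\ell$ have it with $f(k)=\mathcal{O}(k\ell+k\log k)$~\cite{MNSW}.

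When the copies must be induced subgraphs, the covering side is the vertex deletion problem for the class of $\cF$-free graphs. The property then says that disjoint obstructions are the only reason for a graph to be far from this class. If $\cF$ is finite, this follows by deleting a maximal packing. For infinite families much less is known, even when all members of $\cF$ are cycles.

\subparagraph{Long holes.}
A \emph{hole} is an induced cycle of length at least $4$. Answering a question of Marx~\cite{Marx}, Kim and Kwon~\cite{KK} proved that holes have the Erd\H{o}s--P\'osa property with $f(k)=\mathcal{O}(k^2\log k)$. They also showed that the property fails for holes of length at least $\ell$ whenever $\ell\ge5$. Their counterexamples contain many induced copies of $C_4$, which raises the question whether the property returns in $C_4$-free graphs. Here and below, \emph{$H$-free} means having no induced subgraph isomorphic to $H$. For $\ell=5$ the answer follows from their theorem. Huynh and Kwon~\cite{HK} gave a positive answer for $\ell=6$ and left the general case open.

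Two other lines of work are close to this question. A theorem of Wei{\ss}auer~\cite{W} implies the property for every $\ell$ when a complete bipartite graph is excluded as a \emph{subgraph}. This hypothesis also excludes large cliques, and it reduces the problem to graphs of bounded treewidth. In the \emph{induced} Erd\H{o}s--P\'osa property, studied for cycles in~\cite{AGHK} and for long holes in~\cite{CMPRR}, one packs pairwise non-adjacent copies and covers them by few neighborhoods. A neighborhood can be arbitrarily large, so such a statement does not bound the number of deleted vertices.

\subparagraph{Our contributions.}
We answer the question for every $\ell$, and under a weaker hypothesis. Note that $C_4=K_{2,2}$.

\begin{theorem}\label{thm:main1}
For all integers $\ell\ge4$ and $t\ge2$, there is a polynomial $f$ such that for every $k\ge1$, every $K_{t,t}$-free graph contains either $k$ vertex-disjoint holes of length at least $\ell$ or a set of at most $f(k)$ vertices meeting all holes of length at least $\ell$.
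\end{theorem}

To our knowledge, no bounding function was known for $t=2$ and $\ell\ge7$, or for $t\ge3$ and $\ell\ge5$. The proof also gives an algorithm for the following problem.

\smallskip
\noindent
\fbox{\parbox{0.97\textwidth}{
{\sc $\ell$-Hole Deletion}\\
\textbf{Input :} A graph $G$\\
\textbf{Task :} Find a smallest vertex set that meets every hole of $G$ of length at least $\ell$.}}

\begin{theorem}\label{thm:main2}
For all $\ell\ge4$ and $t\ge2$, there is a polynomial-time algorithm that, given a $K_{t,t}$-free graph, finds a solution to \textsc{$\ell$-Hole Deletion} of size at most $(\opt+1)^{\mathcal{O}(1)}$, where $\opt$ is the size of a smallest solution.
\end{theorem}

Theorem~\ref{thm:main1} has a consequence for arbitrary graphs. It applies, for instance, to the induced cycles whose lengths lie in any cofinite set containing $4$.

\begin{corollary}\label{cor:general}
Let $\cF$ be a family that contains some $K_{t,t}$ with $t\ge 2$, all but finitely many cycles, and only finitely many other graphs. Then induced copies of members of $\cF$ have the Erd\H{o}s--P\'osa property in all graphs, with a polynomial bounding function.
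\end{corollary}

Our starting point is the method of Kant\'e, Kim, Kwon, and Paul~\cite{KKKP} for deletion to linear rankwidth $1$. They first dispose of small obstructions, and then take a shortest long induced cycle. A vertex with two distant neighbors would close a shorter obstruction, so the graph is a \emph{necklace} of blocks strung along the cycle, and one deletion opens it. Arguments around a shortest hole also appear in~\cite{HV,KK,HK}, and the distinction between major and other vertices that we use is familiar from the recognition of Berge graphs~\cite{CCLSV}.

In our setting this picture fails in two ways. First, the necklace may be thick, and long paths may join distant parts of it. In Section~\ref{sec:essential} we deal with this by hitting all cycles that are not sums of short cycles. We combine the tangle method for Erd\H{o}s--P\'osa problems~\cite{RS,Reed} with a packing theorem for non-zero paths. Second, there may be many \emph{major} vertices, which have neighbors all around the cycle. We cannot delete them, but every hole contains only a constant number of them. In Section~\ref{sec:necklace} we prove our main structural result (Theorem~\ref{thm:necklace}). After few deletions, a long hole can touch the shortest one only close to its own major vertices.

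In Section~\ref{sec:packing} we apply this result repeatedly. If the graph has no small deletion set, we obtain many long holes, any two of which touch very little. Their union has a part with small cliques and large treewidth, and this yields $k$ disjoint long holes. Section~\ref{sec:remarks} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. For $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$ and $G\setminus S$ for $G[V(G)\setminus S]$. The set $N_G[S]$ consists of $S$ and all vertices with a neighbor in $S$. A set $S$ is \emph{connected} if $G[S]$ is connected. Disjoint always means vertex-disjoint.

We fix $\ell\ge4$ and $t\ge2$. All constants and polynomials may depend on them, and our polynomials are non-decreasing and take positive integer values. A hole is \emph{long} if its length is at least $\ell$, and a cycle is \emph{short} if its length is less than $\ell$. A graph is \emph{$k$-tame} if it is $K_{t,t}$-free and has no $k$ disjoint long holes. Induced subgraphs of $k$-tame graphs are $k$-tame. A clique contains at most two vertices of any hole or induced path.

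We produce long holes by the following observation.

\begin{lemma}\label{lem:close}
Let $P$ be an induced path of $G$ with ends $a,b$, whose set $P^\circ$ of inner vertices has size at least $\ell$. Let $W$ be a connected set with $W\cap N_G[P^\circ]=\{a,b\}$. Then $G[V(P)\cup W]$ has a long hole that contains $P$.
\end{lemma}
\begin{proof}
Take the union of $P$ and a shortest path from $a$ to $b$ in $G[W]$.
\end{proof}

\subsection*{Treewidth, grids, and tangles}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $\abs{A\cap B}$. A \emph{tangle of order $\theta$} is a set $\cT$ of separations of order less than $\theta$ with two properties. It contains exactly one of $(A,B)$ and $(B,A)$ for each such separation, and no three members $(A_i,B_i)$ satisfy $G[A_1]\cup G[A_2]\cup G[A_3]=G$.

A \emph{$g$-grid model} consists of disjoint connected \emph{branch sets}, one for each vertex of the $g\times g$ grid, such that the branch sets of adjacent grid vertices are joined by an edge. A \emph{row} or \emph{column} of the model is the union of the corresponding branch sets. A graph with a $g$-grid model, $g\ge2$, has treewidth at least $g$.

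\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}; Kawarabayashi, Thomas, and Wollan~\cite{KTW}]\label{thm:grid}
There is a polynomial $p$ with $p(g)\ge g$ such that the following hold.
\begin{enumerate}[(1)]
\item Every graph of treewidth at least $p(g)$ has a $g$-grid model.
\item If $\cT$ is a tangle of order $p(g)$ in $G$, then $G$ has a $g$-grid model such that for every $(A,B)\in\cT$ of order less than $g$, no row is contained in $A$.
\end{enumerate}
\end{theorem}

Part (2), without the polynomial bound, goes back to Robertson, Seymour, and Thomas~\cite{RST}. It is usually stated for walls, and contracting the wall gives the form above.

Bonamy et al.~\cite{BBPRTW} proved that graphs with no long hole and no $K_{s,s}$ subgraph have degeneracy polynomial in $s$. Gartland et al.~\cite{GLPPR} proved that graphs with no long hole have treewidth polynomial in their degeneracy. Together these give a polynomial form of Wei{\ss}auer's theorem~\cite{W}.

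\begin{theorem}[Bonamy et al.~\cite{BBPRTW}; Gartland et al.~\cite{GLPPR}]\label{thm:sparse}
There is a polynomial $q$ such that every graph with no long hole and no $K_{s,s}$ subgraph has treewidth at most $q(s)$.
\end{theorem}

\begin{lemma}\label{lem:tw}
There is a polynomial $w(k,\omega)$ such that every $k$-tame graph with clique number at most $\omega$ has treewidth at most $w(k,\omega)$.
\end{lemma}
\begin{proof}
Let $s=(\omega+t)^t$. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, any $s$ vertices contain a stable set of size $t$. As the graph is $K_{t,t}$-free, it has no $K_{s,s}$ subgraph. Put $g=q(s)+1$ and $w(k,\omega)=p(kg)$. If the treewidth exceeds this value, there is a $kg$-grid model, and hence there are $k$ disjoint $g$-grid models. By Theorem~\ref{thm:sparse}, the vertex set of each contains a long hole, a contradiction.
\end{proof}

\subsection*{Non-zero paths}

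For $Q\subseteq V(G)$, a \emph{$Q$-path} is a path with two distinct ends in $Q$ and no inner vertex in $Q$. Suppose that the edges of $G$ are labelled by elements of a vector space over $\mathbb{F}_2$. A path or cycle is \emph{non-zero} if its labels have a non-zero sum.

\begin{theorem}[Chudnovsky et al.~\cite{CGGGLS}]\label{thm:apaths}
For every $Q\subseteq V(G)$ and $k\ge1$, there are either $k$ disjoint non-zero $Q$-paths or a set of at most $2k-2$ vertices meeting all non-zero $Q$-paths.
\end{theorem}

\section{Essential cycles}\label{sec:essential}

We view edge sets of $G$ as vectors in $\mathbb{F}_2^{E(G)}$. A cycle of $G$ is \emph{essential} if it is not a sum of short cycles of $G$. In this section we prove the following.

\begin{proposition}\label{prop:essential}
There is a polynomial $b_0$ such that every $k$-tame graph has a set of at most $b_0(k)$ vertices meeting all its essential cycles.
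\end{proposition}

Fix a $k$-tame graph $G$. The word essential always refers to $G$, even for cycles of a subgraph. A chord splits an essential cycle into two shorter cycles, at least one of which is essential. Hence the vertex set of an essential cycle contains an induced essential cycle, and this is a long hole. In particular, $G$ has no $k$ disjoint essential cycles.

We first show that every clique can be cut off from the essential cycles.

\begin{lemma}\label{lem:clique}
Let $G'$ be an induced subgraph of $G$ and let $Q$ be a clique of $G'$. There is a set $Z$ of at most $3k$ vertices such that no component of $G'\setminus Z$ contains both a vertex of $Q$ and an essential cycle.
\end{lemma}
\begin{proof}
We may assume that $Q\neq\emptyset$. Let $\gamma(e)$ be the image of the edge $e$ in the quotient of $\mathbb{F}_2^{E(G)}$ by the span of the short cycles. The non-zero cycles are then exactly the essential ones. Fix $x\in Q$, let $\pi(v)=\gamma(xv)$ for $v\in Q\setminus\{x\}$, and let $\pi(v)=0$ for all other vertices. Relabel each edge $uv$ by $\gamma(uv)+\pi(u)+\pi(v)$. This does not change the sum along any cycle. Since triangles are short, all edges inside $Q$ now have label $0$.

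A non-zero $Q$-path and the edge between its ends form an essential cycle. So by Theorem~\ref{thm:apaths}, some set $Z$ of at most $2k-2$ vertices meets all non-zero $Q$-paths of $G'$.

Suppose that a component of $G'\setminus Z$ contains a vertex of $Q$ and an essential cycle $D$. If $G'\setminus Z$ had two disjoint paths from $Q$ to $V(D)$, then joining them along the two sides of $D$ would give two paths with ends in $Q$ and different sums. One of them would be non-zero. Cutting it at its vertices in $Q$ would give a non-zero $Q$-path avoiding $Z$, which is impossible. Thus by Menger's theorem, one vertex meets all paths from $Q$ to $V(D)$ in $G'\setminus Z$. We add this vertex to $Z$ and repeat.

After this step no vertex of $D$ lies in a component that meets $Q$. Hence the cycles found in different steps are disjoint, and there are fewer than $k$ steps.
\end{proof}

Let $g=3k+w(k,72k^2)$ and $\theta=3p(g)$.

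\begin{lemma}\label{lem:split}
Every induced subgraph $G'$ of $G$ has a set $Z$ of at most $\theta$ vertices such that either no component or at least two components of $G'\setminus Z$ contain an essential cycle.
\end{lemma}
\begin{proof}
Suppose not. Then for every set $Z$ of at most $\theta$ vertices, exactly one component $\beta(Z)$ of $G'\setminus Z$ contains an essential cycle. Let $\cT$ consist of the separations $(A,B)$ of $G'$ of order less than $p(g)$ for which $B\setminus A$ contains an essential cycle. Each separation of order less than $p(g)$ has exactly one orientation in $\cT$. For any three members $(A_i,B_i)$ of $\cT$, some essential cycle avoids all three sets $A_i\cap B_i$, and it must lie in $B_i\setminus A_i$ for each $i$. Thus $\cT$ is a tangle. Take the $g$-grid model given by (2) of Theorem~\ref{thm:grid}.

For each edge of the grid, fix an edge of $G'$ between the two branch sets. A branch set contains at most four ends of fixed edges. Join one of them to the others by shortest paths inside the branch set, and let $U$ be the set of all vertices on these paths. Then $G'[U]$ has a $g$-grid model, and every clique of $G'[U]$ has at most $6$ vertices in each original branch set.

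Let $Q$ be a clique of $G'[U]$ and take $Z$ from Lemma~\ref{lem:clique}. Put $A=V(G')\setminus V(\beta(Z))$ and $B=V(\beta(Z))\cup Z$. Then $(A,B)\in\cT$ has order $\abs{Z}\le 3k<g$, and $Q\subseteq A$. A row avoiding $Z$ is connected and is not contained in $A$, so it lies in $B\setminus A$. At least one row avoids $Z$, and every column meets this row. So every column avoiding $Z$ also lies in $B\setminus A$.

Therefore every branch set that meets $A$ lies in a row meeting $Z$ and in a column meeting $Z$. There are at most $9k^2$ such branch sets, and so $\abs{Q}\le 54k^2\le72k^2$. By Lemma~\ref{lem:tw}, the treewidth of $G'[U]$ is less than $g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:essential}]
Let $G'$ be an induced subgraph in which the maximum number of disjoint essential cycles is $\nu\ge1$. We show by induction on $\nu$ that $(2\nu-1)\theta$ vertices suffice to meet its essential cycles. Take $Z$ from Lemma~\ref{lem:split}. If $G'\setminus Z$ has no essential cycle, we are done. Otherwise $G'\setminus Z$ is the disjoint union of two graphs whose packing numbers $\nu_1,\nu_2$ are positive and have sum at most $\nu$. By induction,
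\[\theta+(2\nu_1-1)\theta+(2\nu_2-1)\theta\le(2\nu-1)\theta\]
vertices suffice. We may thus take $b_0(k)=2k\theta$.
\end{proof}

\section{The necklace of a shortest long hole}\label{sec:necklace}

Let $\lambda=3\ell t(2\ell+1)$. It is important below that $\lambda$ does not depend on $k$.

\begin{theorem}\label{thm:necklace}
There is a polynomial $b$ with the following property. Let $G$ be a $k$-tame graph and let $C$ be a shortest long hole of $G$. Then there is a set $X$ of at most $b(k)$ vertices such that every long hole of $G\setminus X$ has at most $\lambda$ vertices in $N_G[V(C)\setminus X]$.
\end{theorem}

Let $C=v_1v_2\cdots v_nv_1$, with indices modulo $n$. Put
\[\sigma=5\ell\qquad\text{and}\qquad L=\max\left\{15\ell^2,\ (\ell+1)\,t\binom{\ell t}{t}\right\}.\]
If $n<L$, then $C$ is a small obstruction and we take $X=V(C)$. For the rest of the section we assume that $n\ge L$.

\subsection{Major vertices}

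A \emph{window} is a set of $\ell$ consecutive vertices of $C$. A vertex outside $C$ is \emph{major} if it has a neighbor in every window. Let $M$ be the set of major vertices and let $G^-=G\setminus M$. We write $\dist$ for the distance in $G^-$ and $\dist_C$ for the distance along $C$.

\begin{lemma}\label{lem:major}
Every hole of $G$ has at most $3\ell t$ major vertices.
\end{lemma}
\begin{proof}
Holes are $3$-colorable, so it suffices to show that $M$ contains no stable set $I$ of size $\ell t$. Since $n\ge L$, there are $t\binom{\ell t}{t}$ disjoint windows with no edges between them. In each of them, some vertex is adjacent to at least $t$ vertices of $I$. Hence some $t$ vertices of $I$ have a common neighbor in each of $t$ different windows. This gives an induced $K_{t,t}$, a contradiction.
\end{proof}

The next lemma says that $C$ has no local shortcuts in $G^-$.

\begin{lemma}\label{lem:isometric}
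For all $u,v\in V(C)$, we have $\dist(u,v)\ge\min\{\dist_C(u,v),\sigma\}$.
\end{lemma}
\begin{proof}
Let $R$ be a connected set of $r$ vertices outside $C$, and suppose that some window has no neighbor in $R$. We claim that the neighbors of $R$ on $C$ lie on a subpath of $C$ of length at most $r+1$. This is clear if there is at most one such neighbor. Otherwise, extend the window in both directions until reaching the first vertices $a$ and $b$ with a neighbor in $R$, and call the resulting path $P$. If $ab$ is an edge, the claim holds. If not, Lemma~\ref{lem:close} gives a long hole with at most $\abs{V(P)}+r$ vertices. As $C$ is shortest, $n-\abs{V(P)}\le r$. So the other subpath of $C$ between $a$ and $b$ has length at most $r+1$, and the claim follows.

For $r=1$, the claim shows that a non-major vertex outside $C$ has at most three neighbors on $C$. Now consider a path in $G^-$ of length $d$, where $2\le d\le\sigma$, with its ends on $C$ and its inner vertices outside $C$. The inner vertices have fewer than $15\ell$ neighbors on $C$. Since $n\ge15\ell^2$, some window contains none of these neighbors. By the claim, the ends of the path are at distance at most $d$ along $C$.

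Finally, cut any path of length at most $\sigma$ in $G^-$ from $u$ to $v$ at its vertices on $C$. Each piece is an edge of $C$ or a path as above. So the length of the whole path is at least $\dist_C(u,v)$.
\end{proof}

\subsection{Cutting the necklace open}

Apply Proposition~\ref{prop:essential} to the $k$-tame graph $G^-$. Let $X_0$ be the resulting set, and let $F=G^-\setminus X_0$. Every cycle of $F$ is a sum of short cycles of $G^-$. For each index $i$, define
\[K_i=\{v_{i+1},\ldots,v_{i+\ell}\},\qquad S_i=N_{G^-}[K_i]\setminus\{v_i,v_{i+\ell+1}\},\]
and let $B_i$ be the set of vertices $u$ of $G^-$ with $\dist(v_i,u)\le2\ell$. Then $S_i\cap V(C)=K_i$, and every vertex of $S_i$ is within distance $\ell+1$ of $v_i$. We call $v_i$ \emph{bad} if $G[B_i]$ contains a long hole.

\begin{lemma}\label{lem:gate}
\begin{enumerate}[(1)]
\item There are at most $9k\ell$ bad vertices.
\item If $v_i$ is not bad and none of $v_i,\ldots,v_{i+\ell+1}$ is in $X_0$, then every path of $F$ from $v_i$ to $v_{i+\ell+1}$ meets $S_i$.
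\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a maximal set of bad vertices at pairwise distance more than $4\ell$ along $C$. By Lemma~\ref{lem:isometric}, their sets $B_i$ are disjoint, so there are fewer than $k$ of them. Every bad vertex is within distance $4\ell$ along $C$ of one of them.

\medskip\noindent
(2) Let $D$ be the component of $G[B_i\setminus S_i]$ that contains $v_i$. If $D$ contained $v_{i+\ell+1}$, then Lemma~\ref{lem:close}, applied to the path $v_i\cdots v_{i+\ell+1}$, would give a long hole in $G[B_i]$. So $v_{i+\ell+1}\notin V(D)$.

Let $\Phi$ be the set of edges between $V(D)$ and $S_i$. These are exactly the edges of $G[B_i]$ with one end in $D$ and the other end outside $D$. A short cycle of $G^-$ with an edge in $\Phi$ meets $S_i$, and hence lies in $G[B_i]$. It therefore has an even number of edges in $\Phi$. By taking sums, every cycle of $F$ has an even number of edges in $\Phi$.

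A path of $F$ from $v_i$ to $v_{i+\ell+1}$ avoiding $S_i$ would form a cycle of $F$ together with $v_i\cdots v_{i+\ell+1}$. The only edge of this cycle in $\Phi$ would be $v_iv_{i+1}$, a contradiction.
\end{proof}

Let $X_1$ consist of $X_0$, the bad vertices, and two vertices of $C$ that cut $C$ into paths with at most $n/2$ vertices each. We call the components of $C\setminus X_1$ \emph{arcs}. There are at most $\abs{X_1}\le b_0(k)+9k\ell+2$ arcs.

Consider one arc, and shift the indices so that it is $v_1\cdots v_m$. On this arc, $\dist_C(v_i,v_j)=\abs{i-j}$. For $1\le i\le m-\ell-1$, we call $T_i=S_i\setminus X_0$ a \emph{gate}. It is a connected set of $F$ containing $K_i$. By Lemma~\ref{lem:isometric}, two gates whose indices differ by at least $\sigma$ are disjoint. Gates also have the following property.
\begin{quote}
$(*)$\quad If $h+\sigma\le i\le j-\sigma$, then every path of $F$ from $T_h$ to $T_j$ meets $T_i$.
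\end{quote}
Indeed, a path avoiding $T_i$ could be extended through $T_h$ and $T_j$, and then along the arc, to a walk in $F$ from $v_i$ to $v_{i+\ell+1}$ avoiding $S_i$. This contradicts (2) of Lemma~\ref{lem:gate}.

An index $j$ is \emph{inner} if $2\sigma<j\le m-2\sigma$. For an inner index $j$, let $W_j$ be the vertex set of the component of $F\setminus(T_{j-\sigma}\cup T_{j+\sigma})$ that contains $v_j$. The \emph{bead} at $j$ is
\[Z_j=T_{j-\sigma}\cup W_j\cup T_{j+\sigma}.\]
The set $T_j\cup\{v_j\}$ is connected and avoids the two bounding gates, so $T_j\subseteq W_j$. The bead is connected, because it contains the subpath of the arc from $K_{j-\sigma}$ to $K_{j+\sigma}$.

\begin{lemma}\label{lem:beads}
If $j$ and $j'$ are inner indices of one arc and $j'\ge j+4\sigma$, then $Z_j\cap Z_{j'}=\emptyset$.
\end{lemma}
\begin{proof}
Let $i=j+2\sigma$. The four gates $T_{j\pm\sigma}$ and $T_{j'\pm\sigma}$ avoid $T_i$. The set $W_j$ is connected, contains $T_j$, and avoids $T_{j+\sigma}$. So it avoids $T_i$ by $(*)$. In the same way, $W_{j'}$ contains $T_{j'}$ and avoids $T_{j'-\sigma}$, so it avoids $T_i$. If the two beads met, their union would contain a path from $T_j$ to $T_{j'}$ avoiding $T_i$, contrary to $(*)$.
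\end{proof}

\subsection{Long holes that touch the necklace}

We now define $X$. For each arc, choose a maximal collection of pairs $(j,H_j)$ such that
\begin{itemize}
\item $j$ is an inner index and $H_j$ is a long hole of $G[Z_j\cup M]$,
\item the chosen indices differ pairwise by at least $4\sigma$, and
\item the chosen holes are pairwise disjoint.
\end{itemize}
Each arc has fewer than $k$ chosen pairs. Let $X$ consist of $X_1$ and, for each arc, the following vertices:
\begin{itemize}
\item the vertices of the arc whose indices are not inner,
\item the vertices of the arc whose indices differ from a chosen index by less than $4\sigma$, and
\item the major vertices of the chosen holes.
\end{itemize}
By Lemma~\ref{lem:major},
\[\abs{X}\le\abs{X_1}\bigl(1+4\sigma+k(8\sigma+3\ell t)\bigr),\]
which is bounded by a polynomial in $k$.

\begin{lemma}\label{lem:local}
If $v_j\in V(C)\setminus X$, then $j$ is an inner index of an arc and $G[Z_j\cup(M\setminus X)]$ has no long hole.
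\end{lemma}
\begin{proof}
The index $j$ is inner, and it differs by at least $4\sigma$ from all indices chosen on its arc. Every hole $H_{j'}$ chosen on this arc lies in $Z_{j'}\cup(M\cap X)$. By Lemma~\ref{lem:beads}, a long hole of $G[Z_j\cup(M\setminus X)]$ would be disjoint from all these holes. This contradicts the maximality of the collection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
Let $H$ be a long hole of $G\setminus X$, and let $z$ be a vertex of $H$ that is equal or adjacent to some $v_j\in V(C)\setminus X$. We show that $H$ has a major vertex at distance at most $\ell$ from $z$ along $H$. By Lemma~\ref{lem:major}, there are at most $3\ell t(2\ell+1)=\lambda$ such vertices $z$, so this proves the theorem.

Suppose that there is no such major vertex. Let $P=p_0p_1\cdots p_{\ell+1}$ be a subpath of $H$ with $p_1=z$. It is an induced path, since $H$ has at least $n\ge\ell+3$ vertices. It contains no major vertex and avoids $X_0$, so it lies in $F$.

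Write $T=T_{j-\sigma}$ and $T'=T_{j+\sigma}$. Every vertex of $P$ is within distance $\ell+1$ of $v_j$. By Lemma~\ref{lem:isometric}, every vertex of $T\cup T'$ is at distance at least $\sigma-\ell-1>\ell+2$ from $v_j$. Hence $T\cup T'$ is disjoint from $P$ and has no neighbor on $P$. It follows that $V(P)\subseteq W_j$.

Let $R$ be the path $H\setminus\{p_1,\ldots,p_\ell\}$, whose ends are $p_0$ and $p_{\ell+1}$. Define
\[\Lambda=T\cup T'\cup(M\cap V(R))\qquad\text{and}\qquad W=\Lambda\cup(W_j\cap V(R)).\]
Then $W\cap N_G[\{p_1,\ldots,p_\ell\}]=\{p_0,p_{\ell+1}\}$ and $W\subseteq Z_j\cup(M\setminus X)$. We claim that $p_0$ and $p_{\ell+1}$ lie in one component of $G[W]$. Given this, Lemma~\ref{lem:close} yields a long hole in $G[Z_j\cup(M\setminus X)]$, contradicting Lemma~\ref{lem:local}.

All non-major vertices of $R$ belong to $F$. So if we follow $R$ from either end, we stay in $W_j$ until we reach $\Lambda$. If $R$ avoids $\Lambda$, then $V(R)\subseteq W$ and the claim holds. Otherwise it suffices to show that all vertices of $\Lambda\cap V(R)$ lie in one component of $G[W]$.
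\begin{enumerate}
\item (Case 1. $R$ has a major vertex.) Every major vertex has a neighbor in $K_{j-\sigma}\subseteq T$ and a neighbor in $K_{j+\sigma}\subseteq T'$. As $T$ and $T'$ are connected, so is $\Lambda$.
\item (Case 2. $R$ has no major vertex and meets only one of $T$ and $T'$.) This gate is connected and contains $\Lambda\cap V(R)$.
\item (Case 3. $R$ has no major vertex and meets both $T$ and $T'$.) Take a subpath of $R$ from $T$ to $T'$ with no inner vertex in $T\cup T'$. By $(*)$, one of its inner vertices is in $T_j\subseteq W_j$. So all its inner vertices are in $W_j$, and it joins $T$ to $T'$ in $G[W]$.
\end{enumerate}
The claim holds in each case.
\end{proof}

\section{Packing and covering long holes}\label{sec:packing}

Let $G$ be a $k$-tame graph. We delete vertices by the following procedure, starting with $G_1=G$.

\begin{quote}
While $G_i$ has a long hole, let $C_i$ be a shortest one, and let $X_i$ be the set given by Theorem~\ref{thm:necklace} for $G_i$ and $C_i$. Obtain $G_{i+1}$ from $G_i$ by deleting $X_i$ and all vertices of $C_i$ that lie on some $C_h$ with $h<i$.
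\end{quote}

Put $D_i=V(C_i)\setminus X_i$. For $i<j$, the hole $C_j$ lies in $G_i\setminus X_i$. Theorem~\ref{thm:necklace} and the deletion rule therefore give the following.
\begin{enumerate}[(P1)]
\item For $i<j$, at most $\lambda$ vertices of $C_j$ lie in $N_G[D_i]$. In particular, $\abs{V(C_i)\cap V(C_j)}\le\lambda$.
\item Every vertex lies on at most two of the holes $C_i$.
\end{enumerate}

It remains to bound the number of rounds. Let $y=b(k)+2\lambda$. Define $n_{\lambda+1}=2$, and for $a=\lambda,\lambda-1,\ldots,0$ define
\[n_a=15ky\bigl(w(k,2n_{a+1})+1\bigr).\]
Since $\lambda$ is a constant, $N=n_0$ is a polynomial in $k$.

\begin{proposition}\label{prop:rounds}
The procedure produces fewer than $N$ holes.
\end{proposition}
\begin{proof}
Suppose that it produces $C_1,\ldots,C_N$. We prove the following by induction on $a=0,\ldots,\lambda+1$.
\begin{quote}
There are a set $I_a$ of $n_a$ indices and disjoint cliques $Q_1,\ldots,Q_a$, each of which meets $D_i$ for all $i\in I_a$.
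\end{quote}
For $a=\lambda+1$, this gives indices $i<j$ and $\lambda+1$ disjoint cliques meeting both $D_i$ and $D_j$. Each of these cliques contains a vertex of $C_j$ in $N_G[D_i]$, which contradicts (P1).

The statement holds for $a=0$. Assume that it holds for some $a\le\lambda$. Define
\[Y=\bigcup_{i\in I_a}\Bigl(V(C_i)\cap(X_i\cup Q_1\cup\cdots\cup Q_a)\Bigr)\qquad\text{and}\qquad U=\Bigl(\bigcup_{i\in I_a}V(C_i)\Bigr)\setminus Y.\]
A clique has at most two vertices on a hole, so $\abs{Y}\le yn_a$.

Suppose first that $G[U]$ has a clique $Q_{a+1}$ of size $2n_{a+1}$. It is disjoint from $Q_1,\ldots,Q_a$. It also meets $V(C_i)\setminus Y\subseteq D_i$ for at least $n_{a+1}$ indices $i\in I_a$. This proves the statement for $a+1$.

Suppose now that there is no such clique. By Lemma~\ref{lem:tw}, the treewidth of $G[U]$ is at most $w_a=w(k,2n_{a+1})$. A \emph{piece} is a component of $C_i\setminus Y$ for some $i\in I_a$, labelled by $i$. By (P2), there are at most $n_a+2\abs{Y}\le3yn_a$ pieces. Let $J$ be the graph on the pieces in which two pieces are adjacent if they share a vertex.

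Take a tree-decomposition of $G[U]$ of width at most $w_a$, and replace each bag by the set of pieces that meet it. Pieces are connected, so the result is a tree-decomposition of $J$. By (P2), its bags have size at most $2(w_a+1)$. Hence
\[\abs{E(J)}\le2(w_a+1)\abs{V(J)}\le6(w_a+1)yn_a.\]

If two holes with indices in $I_a$ intersect, then they share a vertex of $Y$ or contain two pieces adjacent in $J$. By (P2), each vertex of $Y$ accounts for at most one pair of holes. So at most $7(w_a+1)yn_a$ pairs intersect, and the intersection graph of these holes has average degree at most $14(w_a+1)y$. By Tur\'an's theorem, at least
\[\frac{n_a}{14(w_a+1)y+1}\ge k\]
of the holes are pairwise disjoint. This contradicts the assumption that $G$ is $k$-tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If a $K_{t,t}$-free graph has no $k$ disjoint long holes, then it is $k$-tame. By Proposition~\ref{prop:rounds}, the procedure stops after fewer than $N$ rounds, and the remaining graph has no long hole. By (P1), at most $f(k)=Nb(k)+\lambda N^2$ vertices are deleted.
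\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Choose $\ell\ge5$ so that $\cF$ contains all cycles of length at least $\ell$. The other members of $\cF$ have at most $d$ vertices, for some constant $d$. Suppose that $G$ has no $k$ disjoint induced copies of members of $\cF$. Delete a maximal packing of induced copies of these other members, which has fewer than $dk$ vertices. The remaining graph is $k$-tame, and every induced copy of a member of $\cF$ in it is a long hole. Now apply Theorem~\ref{thm:main1}.
\end{proof}

\subsection{The approximation algorithm}

A class of cycles of a graph is \emph{linear} if no theta subgraph has exactly two of its three cycles in the class. Lee and Wahlstr\"om~\cite{LW} gave a polynomial-time algorithm that, given a graph and a membership oracle for a linear class, finds a set of $\mathcal{O}(\tau\log(\tau+1))$ vertices meeting all cycles outside the class. Here $\tau$ is the minimum size of such a set.

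\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We run the procedure above. The input graph is $k$-tame for $k=\opt+1$. The value of $k$ is used only in the analysis, so the algorithm does not need to know it.

To find a shortest long hole in any induced subgraph, try every induced path on $\ell-1$ vertices. For each, find a shortest path between its ends whose inner vertices avoid the closed neighborhood of its inner vertices. This takes polynomial time for fixed $\ell$. The same routine finds the bad vertices and, greedily, the pairs $(j,H_j)$. The major vertices, gates, and beads are computed from their definitions.

It remains to compute $X_0$. The three cycles of a theta sum to zero, so the non-essential cycles of $G^-$ form a linear class. There are polynomially many short cycles, so membership can be tested by Gaussian elimination. By Proposition~\ref{prop:essential}, the algorithm of~\cite{LW} returns a set $X_0$ of size $\mathcal{O}(b_0(k)^2)$ meeting all essential cycles. Section~\ref{sec:necklace} uses no other property of $X_0$. So the analysis applies with a larger polynomial $b$.

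Each round deletes a vertex, and hence the total running time is polynomial. The deleted set meets all long holes and has size $(\opt+1)^{\mathcal{O}(1)}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main1} shows that every counterexample to the Erd\H{o}s--P\'osa property for long holes must involve large induced complete bipartite graphs. We used the exclusion of $K_{t,t}$ in only two places: to bound treewidth in Lemma~\ref{lem:tw}, and to bound the number of major vertices on a hole in Lemma~\ref{lem:major}.

The degree of our polynomial grows quickly with $\ell$ and $t$, and the bounds of~\cite{KK,HK} are much better in the cases that they cover. The graphs of large girth from~\cite{EP} show that $f(k)=\Omega(k\log k)$. Is there a bound of the form $c(\ell,t)\cdot k^{d}$ with an absolute constant $d$?

Chordal vertex deletion is fixed-parameter tractable~\cite{Marx}. We do not know whether \textsc{$\ell$-Hole Deletion}, parameterized by the solution size, is fixed-parameter tractable on $K_{t,t}$-free graphs for all $\ell$ and $t$. Theorem~\ref{thm:main2} provides an approximate solution from which such an algorithm, or a polynomial kernel, could start. Finally, our method does not handle even holes, since a shortcut of a shortest even hole may create only odd holes.

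\begin{thebibliography}{99}

\bibitem{AGHK}
J.~Ahn, J.~P. Gollin, T.~Huynh, and O.~Kwon.
A coarse Erd\H{o}s--P\'osa theorem.
In \emph{Proc. SODA}, 2025.

\bibitem{BBPRTW}
M.~Bonamy, N.~Bousquet, M.~Pilipczuk, P.~Rz\k{a}\.zewski, S.~Thomass\'e, and B.~Walczak.
Degeneracy of $P_t$-free and $C_{\ge t}$-free graphs with no large complete bipartite subgraphs.
\emph{J. Combin. Theory Ser. B}, 152, 2022.

\bibitem{CC}
C.~Chekuri and J.~Chuzhoy.
Polynomial bounds for the grid-minor theorem.
\emph{J. ACM}, 63(5), 2016.

\bibitem{CCLSV}
M.~Chudnovsky, G.~Cornu\'ejols, X.~Liu, P.~Seymour, and K.~Vu\v{s}kovi\'c.
Recognizing Berge graphs.
\emph{Combinatorica}, 25, 2005.

\bibitem{CGGGLS}
M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman, and P.~Seymour.
Packing non-zero $A$-paths in group-labelled graphs.
\emph{Combinatorica}, 26, 2006.

\bibitem{CMPRR}
J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, A.~Reinald, and P.~Rz\k{a}\.zewski.
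Induced Erd\H{o}s--P\'osa property for long holes, long thetas, and beyond.
arXiv:2607.07697, 2026.

\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canad. J. Math.}, 17, 1965.

\bibitem{GLPPR}
P.~Gartland, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k{a}\.zewski.
Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time.
In \emph{Proc. STOC}, 2021.

\bibitem{HV}
P.~van 't Hof and Y.~Villanger.
Proper interval vertex deletion.
\emph{Algorithmica}, 65, 2013.

\bibitem{HK}
T.~Huynh and O.~Kwon.
On the Erd\H{o}s--P\'osa property for long holes in $C_4$-free graphs.
\emph{SIAM J. Discrete Math.}, 38, 2024.

\bibitem{KKKP}
M.~M. Kant\'e, E.~J. Kim, O.~Kwon, and C.~Paul.
An FPT algorithm and a polynomial kernel for Linear Rankwidth-1 Vertex Deletion.
arXiv:1504.05905, 2015.

\bibitem{KTW}
K.~Kawarabayashi, R.~Thomas, and P.~Wollan.
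Quickly excluding a non-planar graph.
arXiv:2010.12397, 2020.

\bibitem{KK}
E.~J. Kim and O.~Kwon.
Erd\H{o}s--P\'osa property of chordless cycles and its applications.
\emph{J. Combin. Theory Ser. B}, 145, 2020.

\bibitem{LW}
E.~Lee and M.~Wahlstr\"om.
LP-branching algorithms based on biased graphs.
arXiv:1610.06060.

\bibitem{Marx}
D.~Marx.
Chordal deletion is fixed-parameter tractable.
\emph{Algorithmica}, 57, 2010.

\bibitem{MNSW}
F.~Mousset, A.~Noever, N.~\v{S}kori\'c, and F.~Weissenberger.
A tight Erd\H{o}s--P\'osa function for long cycles.
\emph{J. Combin. Theory Ser. B}, 125, 2017.

\bibitem{Reed}
B.~Reed.
Mangoes and blueberries.
\emph{Combinatorica}, 19, 1999.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41, 1986.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas.
Quickly excluding a planar graph.
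\emph{J. Combin. Theory Ser. B}, 62, 1994.

\bibitem{W}
D.~Wei{\ss}auer.
In absence of long chordless cycles, large tree-width becomes a local phenomenon.
\emph{J. Combin. Theory Ser. B}, 139, 2019.

\end{thebibliography}
\end{document}
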